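\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of the smooth fibration theorem]{A short proof of the smooth fibration theorem under the generalized Reifenberg condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the smooth fibration theorem of H.~Huang and X.-T.~Huang for collapsed manifolds with a lower Ricci curvature bound, together with their non-degeneracy and transformation theorems. All of them follow from one statement about a single function with bounded Laplacian. That statement is proved by selecting, from a family of blow-up limits, one with the smallest Euclidean factor. The fibration is defined by one formula involving the heat kernel, so there are no local maps to glue.
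\end{abstract}

\maketitle

\section{Introduction}

\subsection{Smooth fibrations and the generalized Reifenberg condition}

Almost splitting maps, which come from the work of Cheeger and Colding \cite{CC96}, serve as coordinate functions on manifolds with a lower Ricci curvature bound. Their gradients are almost orthonormal only on average, so they may have critical points. This matters when one wants to construct fibrations. Fukaya \cite{Fu87} and Yamaguchi \cite{Y91} proved that a manifold collapsing to a smooth base, under a two-sided or a lower sectional curvature bound respectively, fibers over that base. Anderson \cite{An92} showed that this fails under Ricci bounds.

H.~Huang and X.-T.~Huang \cite{HH24} found a metric hypothesis that restores the fibration. For a point $p$ of a metric space and an integer $j\ge1$, put
\[
\theta_{p,j}(r)=r^{-1}\inf_{(Z,z)} d_{GH}\bigl(B_r(p),B_r((0^j,z))\bigr).
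\]
Here $(Z,z)$ runs over all pointed metric spaces, and the second ball lies in $\R^j\times Z$. Note that $\theta_{p,j}\le\theta_{p,j+1}\le1$. Throughout, $\Phi:\R^+\to\R^+$ is a function with $\Phi(x)\to0$ as $x\to0$, and $I_s=[s,1]\setminus\{0\}$ for $0\le s<1$.

\begin{defn}\label{def-reif}
The point $p$ satisfies the \emph{$(\Phi;k,\delta)$-generalized Reifenberg condition on $I_s$} if
\begin{equation}\label{reif}
\theta_{p,j}(t)\le\Phi\bigl(\max\{\delta,\theta_{p,j}(r)\}\bigr)
\quad\text{for all $j\ge k$ and all $t\le r$ in $I_s$.}
\end{equation}
When no interval is named, $s=0$; this is \cite[Definition 1.4]{HH24}. A set satisfies the condition if each of its points does.
\end{defn}

Section 5 of \cite{HH24} verifies this condition under a lower sectional curvature bound, and under the hypotheses of several earlier fibration theorems for Ricci curvature. Our purpose is to give short proofs of the main results of \cite{HH24}. Splitting maps are recalled in Definition \ref{def-split}.

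\begin{thm}[{\cite[Theorem 1.5]{HH24}}]\label{thm-nondeg}
For all $n$, $\epsilon>0$ and $\Phi$ there is $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and $1\le k\le n$. Let $M^n$ have $\Ric\ge-(n-1)\delta$, and let $B_1(p)\subset M$ satisfy the $(\Phi;k,\delta)$-generalized Reifenberg condition. Then every $(\delta,k)$-splitting map $u:B_3(p)\to\R^k$ is a submersion on $B_1(p)$, and for $x,y\in B_{1/2}(p)$,
\begin{equation}\label{holder}
(1-\epsilon)\,d\bigl(x,u^{-1}(u(y))\bigr)^{1+\epsilon}\le|u(x)-u(y)|\le(1+\epsilon)\,d\bigl(x,u^{-1}(u(y))\bigr).
\end{equation}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{HH24}}]\label{thm-fib}
For all $n$, $\epsilon>0$ and $\Phi$ there is $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$. Let $M^n$ be a compact manifold with $\Ric\ge-(n-1)$ that satisfies the $(\Phi;k,\delta)$-generalized Reifenberg condition. Let $Y^k$ be a manifold with $|\sec_Y|\le1$, $\inj_Y\ge1$ and $d_{GH}(M,Y)\le\delta$. Then there is a smooth fiber bundle map $f:M\to Y$ that is $C(n)$-Lipschitz and is an $\epsilon$-Gromov--Hausdorff approximation.
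\end{thm}

\subsection{The transformation theorem}

Transformation theorems go back to Cheeger--Naber \cite{CN15} and Cheeger--Jiang--Naber \cite{CJN21}; see \cite{BNS22} for non-collapsed $\RCD$ spaces. Two collapsed versions are proved in \cite{HH24}. Our argument gives both at once.

\begin{thm}\label{thm-trans}
For all $N\ge1$, $\epsilon>0$ and $\Phi$ there is $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and $1\le k\le N$. Let $X$ be an $\RCD(-(N-1)\delta,N)$ space, let $p\in X$ satisfy the $(\Phi;k,\delta)$-generalized Reifenberg condition on $I_s$, and let $u:B_1(p)\to\R^k$ be $(\delta,k)$-splitting. Then there are lower triangular matrices $T_r$, $r\in I_s$, with positive diagonal, such that $T_ru$ is $(\epsilon,k)$-splitting on $B_r(p)$ and, in operator norm,
\begin{equation}\label{matrix}
\|T_rT_t^{-1}\|\le(1+\epsilon)\max\{t/r,r/t\}^{\epsilon}\qquad(r,t\in I_s).
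\end{equation}
\end{thm}

\begin{rem}
The case $s=0$ gives \cite[Theorem 1.8]{HH24}. The hypothesis of \cite[Theorem 1.7]{HH24} gives $\theta_{p,k}\le\delta$ and $\theta_{p,k+1}\ge\eta$ on $[s,1]$. This implies \eqref{reif} with $\Phi(x)=x/\min\{\eta,1\}$, because the right side of \eqref{reif} is then at least $\delta$ for $j=k$ and at least $1$ for $j>k$. So that theorem is a special case too.
\end{rem}

\subsection{Relation to earlier proofs}

The proof in \cite{HH24} first extends a theorem of Cheeger--Colding--Minicozzi \cite{CCM95} to $\RCD$ spaces. From it, compactness and iteration give a gap theorem for harmonic functions of almost linear growth. Two blow-up arguments then give transformation theorems for a fixed number of Euclidean factors, and a descending induction lets that number vary. Non-degeneracy is obtained from harmonic coordinates and Schauder estimates. Finally, local maps are glued as in \cite{Hu20}, and the differential of the glued map is matched at each point with that of a splitting map.

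We know of no later proof that shortens this chain. L.~Chen \cite{Ch26} proves a more general gap theorem and a transformation theorem under the opposite monotonicity. That proof uses the maximal Euclidean factor of a blow-up limit, inside an induction whose base case is \cite[Theorem 1.7]{HH24}. The recent fibration theorems of \cite{HHWZ26,Wa26} rest on constructing global maps that are locally almost splitting.

From \cite{CJN21,HH24} we keep the idea of blowing up at the first bad scale, which produces a harmonic function of almost linear growth. We change the rest in three ways.

\begin{enumerate}
\item The gap theorem and the results leading to it are replaced by one use of the weak Harnack inequality at a well-chosen radius (Proposition \ref{prop-extra}). This is a one-scale form of the argument for linear growth in \cite{Li86,CCM95}; the use of the weak Harnack inequality there is taken from \cite[Theorem 5.4]{HKX13}.

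\item The fixed-rank theorems and the induction disappear. We blow up one scalar function at a sequence of thresholds and take a limit whose Euclidean factor is smallest. Condition \eqref{reif} then forces that limit to split once more (Proposition \ref{prop-main}).

\item The gluing disappears. After rescaling, if $h:M\to Y$ is a Gromov--Hausdorff approximation, $H$ is the heat kernel of $M$ at time $1$ and $\chi$ is a fixed bump function, then $f(x)$ is the maximum point of
\[
y\longmapsto\int_M H(x,z)\,\chi\bigl(d(h(z),y)\bigr)\,dz.
\]
This is a variant of mollification by centers of mass \cite{Ka77}, in the spirit of the averaging in \cite{Fu87} and the heat kernel embeddings of \cite{BBG94}. It works because Proposition \ref{prop-main} needs only a bounded Laplacian. That transformation theorems tolerate a bounded Laplacian is known from Honda--Peng \cite{HP23}; see also \cite{Hu24,HZ26}.
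\end{enumerate}

No result of \cite{HH24}, and no transformation, gap or Reifenberg theorem, is used below. Apart from background on which \cite{HH24} also relies, we need only the Li--Yau inequality and the convergence of heat kernels.

Section \ref{sec-pre} states this background. Section \ref{sec-harm} treats harmonic functions of almost linear growth. Section \ref{sec-trans} proves Theorems \ref{thm-trans} and \ref{thm-nondeg}, and Section \ref{sec-fib} proves Theorem \ref{thm-fib}. A reader who wants only the fibration theorem can skip Sections \ref{sec-pf-trans} and \ref{sec-pf-nondeg}.

\section{Preliminary}\label{sec-pre}

Manifolds are connected, complete and without boundary. The letter $C$ denotes constants depending only on the dimension bound. We write $\Psi(\sigma|a,b,\dots)$ for a quantity that tends to $0$ with $\sigma$ when $a,b,\dots$ are fixed. Suprema and infima of Sobolev functions and of gradients are essential ones.

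Replacing $\Phi(x)$ by $\sup_{y\le x}\min\{\Phi(y),1\}$, we assume that $\Phi$ is non-decreasing. Then \eqref{reif} persists when $\delta$ is increased. For $s=0$ it also persists when the metric is multiplied by a constant larger than $1$.

We use freely the Bishop--Gromov and Poincar\'e inequalities on $\RCD(K,N)$ spaces $(X,d,\mu)$, and the fact that spheres have measure zero. We also use the compactness of this class under pointed measured Gromov--Hausdorff (pmGH) convergence, with the unit ball normalized to have measure $1$; see \cite{EKS15,GMS15}. By the triangle inequality for $d_{GH}$, each $\theta_{p,j}(r)$ is continuous under this convergence.

\begin{thm}[Splitting theorem \cite{Gi13}]\label{thm-gigli}
If an $\RCD(0,N)$ space $(X,d,\mu)$ is isometric to $\R^j\times Z$, then $j\le N$ and $\mu=\mathcal L^j\otimes\mu_Z$ for a measure $\mu_Z$ on $Z$.
\end{thm}

Call the largest such $j$ the \emph{rank} $\rk X$. A pointed limit of products $\R^j\times Z_i$ is again such a product, so\footnote{It does not matter whether $d_{GH}$ is taken pointed in the definition of $\theta_{p,j}$. A point within distance $L+\eta$ of both $(\pm Le_1,z)$ is within $\sqrt{2L\eta+\eta^2}$ of $(0,z)$, so a good approximation between the two balls almost matches their centers.}
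\begin{equation}\label{rank}
\theta_{p,j}(L)=0\ \text{ for all }L\ge1\quad\Longrightarrow\quad\rk X\ge j.
\end{equation}

From here through Theorem \ref{thm-almost}, $X$ is an $\RCD(-(N-1)\delta,N)$ space with $\delta\ge0$, and $B_r=B_r(p)$.

\begin{thm}[Elliptic estimates]\label{thm-ell}
Suppose $r^2\delta\le1$.
\begin{enumerate}
\item A harmonic function $w$ on $B_{2r}$ is locally Lipschitz, and $\sup_{B_r}|\nabla w|\le Cr^{-1}\sup_{B_{2r}}|w|$. Moreover $|\nabla w|^2\in W^{1,2}_{\mathrm{loc}}$ and, weakly,
\[
\tfrac12\Delta|\nabla w|^2\ge|\Hess w|^2-(N-1)\delta|\nabla w|^2.
\]
\item If $f\ge0$ and $\Delta f\ge-\Lambda r^{-2}f$ weakly on $B_{2r}$, then $\sup_{B_r}f\le C(N,\Lambda)\fint_{B_{2r}}f$.
\item There is $q=q(N)\in(0,1]$ such that, if $f\ge0$ and $\Delta f\le0$ weakly on $B_{4r}$, then $\fint_{B_{2r}}f^q\le C(\inf_{B_r}f)^q$.
\end{enumerate}
\end{thm}

Part (1) consists of the gradient estimate \cite{J14} and the Bochner inequality \cite{Gi18}. Parts (2) and (3) are Moser's mean value and weak Harnack inequalities, which follow from the doubling and Poincar\'e inequalities; see \cite[Chapter 8]{BB11} and \cite{HKX13}.

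\begin{defn}\label{def-split}
A harmonic map $u:B_r\to\R^k$ is \emph{$(\sigma,k)$-splitting} if, for all $a,b$,
\[
|\nabla u^a|\le1+\sigma,\qquad r^2\fint_{B_r}|\Hess u^a|^2<\sigma,\qquad\fint_{B_r}\bigl|\langle\nabla u^a,\nabla u^b\rangle-\delta^{ab}\bigr|<\sigma.
\]
\end{defn}

It is well known that the last condition controls the other two on a smaller ball (see \cite{CN15}, or \cite[Section 2]{Ch26}). We include the argument.

\begin{lem}\label{lem-upgrade}
Let $r^2\delta\le\sigma\le1$ and $\sigma>0$. Let $u:B_{2r}\to\R^k$ be harmonic, with $\fint_{B_{2r}}\bigl||\nabla(\xi\cdot u)|^2-1\bigr|\le\sigma$ for every unit vector $\xi$. Then $u$ is $(C\sigma,k)$-splitting on $B_r$, and $|\nabla(\xi\cdot u)|\le1+C\sigma$ there for every unit $\xi$.
\end{lem}

\begin{proof}
Rescale so that $r=1$, and put $f=|\nabla(\xi\cdot u)|^2-1$. The Bochner inequality gives $\Delta f\ge2|\Hess(\xi\cdot u)|^2-C\sigma(1+f)$. Hence $\Delta(f_++\sigma)\ge-C(f_++\sigma)$, and Theorem \ref{thm-ell}(2) gives $f\le C\sigma$ on $B_1$. For the Hessian bound, integrate the inequality for $\Delta f$ against a cut-off function $0\le\varphi\le1$ with $\varphi=1$ on $B_1$, support in $B_2$ and $|\Delta\varphi|\le C$ \cite[Lemma 3.1]{MN19}. The remaining condition follows by polarization.
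\end{proof}

\begin{thm}[{Almost splitting \cite{CC96}, \cite[Section 1]{CN15}, \cite[Theorem 3.8]{BNS22}}]\label{thm-almost}
There is $c=c(N)\in(0,1)$ with the following property. If $u:B_r\to\R^k$ is $(\sigma,k)$-splitting, with $k\le N$ and $r^2\delta\le\sigma$, then for some $(Z,z)$ and some map $\pi$,
\[
(u-u(p),\pi):B_{cr}(p)\to B_{cr}((0^k,z))\subset\R^k\times Z
\]
is a pointed $\Psi(\sigma|N)r$-Gromov--Hausdorff approximation. On a Riemannian manifold the same holds with $1/4$ in place of $c$.
\end{thm}

The letter $c$ is reserved for this constant.

\begin{thm}[Convergence]\label{thm-conv}
Let $(X_i,p_i,\mu_i)\to(X,p,\mu)$ be a pmGH convergent sequence of $\RCD(K,N)$ spaces.
\begin{enumerate}
\item \cite[Theorems 4.2 and 4.4]{AH18} Suppose that $\|w_i\|_{W^{1,2}}+\|\Delta w_i\|_{L^2}$, taken on $B_R(p_i)$, is bounded. Then along a subsequence $w_i\to w$ in $L^2$ and $\Delta w_i\to\Delta w$ weakly, and $|\nabla w_i|^2\to|\nabla w|^2$ strongly in $L^1$ on smaller concentric balls. In particular, for $r<R$ and any constant $a$,
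\[
\fint_{B_r(p_i)}\bigl||\nabla w_i|^2-a\bigr|\longrightarrow\fint_{B_r(p)}\bigl||\nabla w|^2-a\bigr|.
\]
\item \cite[Section 3]{AHT18} The heat kernels at time $1$ satisfy $H_i(x_i,z_i)\to H(x,z)$ whenever $x_i\to x$ and $z_i\to z$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem-heat}
Let $P_t$ be the heat semigroup of a compact manifold $M^n$ with $\Ric\ge-(n-1)$. If $\varphi$ is Borel and $|\varphi|\le1$, then $|\nabla P_1\varphi|+|\Delta P_1\varphi|\le C(n)$.
\end{lem}

\begin{proof}
The Li--Yau inequality \cite{LY86} says that a positive solution $U$ of the heat equation satisfies $|\nabla U|^2/U^2-2\Delta U/U\le C(n)$ at time $1$. Apply it to $U=2\pm P_t\varphi$, which takes values in $[1,3]$. The two signs together bound $|\Delta P_1\varphi|$, and then either one bounds the gradient.
\end{proof}

\section{Harmonic functions with almost linear growth}\label{sec-harm}

The next proposition says that such a function is either affine or supplies one more almost Euclidean direction at arbitrarily large scales.

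\begin{prop}\label{prop-extra}
Let $(X,p)$ be an $\RCD(0,N)$ space of rank $m$, and let $0<\alpha\le1$. Let $w$ be a harmonic function on $X$ with $\fint_{B_R(p)}|\nabla w|^2=O(R^\alpha)$ as $R\to\infty$. If $|\nabla w|$ is not almost everywhere constant, then
\[
\liminf_{R\to\infty}\theta_{p,m+1}(R)\le\Psi(\alpha|N).
\]
\end{prop}

\begin{proof}
Write $X=\R^m\times Z$, with points $(x,z)$. By Theorem \ref{thm-ell}(1) and (2), $\sup_{B_R}|\nabla w|^2=O(R^\alpha)$. For fixed $b\in\R^m$, the function $w(x+b,z)-w(x,z)$ is harmonic by Theorem \ref{thm-gigli}, and it is $O(R^{\alpha/2})$ on $B_R$. By the gradient estimate it is a constant. This constant is additive and continuous in $b$, so it equals $a\cdot b$ for some $a\in\R^m$.

Thus the harmonic function $w_0=w-a\cdot x$ depends only on $z$. Its gradient is orthogonal to those of the coordinates $x^1,\dots,x^m$, and $|\nabla w|^2=|a|^2+|\nabla w_0|^2$. Hence
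\[
S(R)=\sup_{B_R}|\nabla w_0|^2
\]
is positive for large $R$ and is $O(R^\alpha)$. There are therefore arbitrarily large $R$ with $S(4R)\le4^{2\alpha}S(R)$, since otherwise $S$ would grow at least like $R^{2\alpha}$.

Fix such an $R$. On $B_{4R}$ the function $f=1-|\nabla w_0|^2/S(4R)$ is superharmonic and takes values in $[0,1]$. Also $\inf_{B_R}f\le1-4^{-2\alpha}\le3\alpha$. The weak Harnack inequality gives
\[
\fint_{B_{2R}}f\le\fint_{B_{2R}}f^q\le C\alpha^q.
\]
The harmonic map $u=(x,w_0/\sqrt{S(4R)})$ satisfies $\bigl||\nabla(\xi\cdot u)|^2-1\bigr|\le f$ on $B_{4R}$ for every unit $\xi\in\R^{m+1}$. By Lemma \ref{lem-upgrade} it is $(C\alpha^q,m+1)$-splitting on $B_R$. Theorem \ref{thm-almost}, with $N+1$ in place of $N$, completes the proof.
\end{proof}

\section{The transformation theorem and the non-degeneracy theorem}\label{sec-trans}

\subsection{Functions with bounded Laplacian}

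Let $X$ be an $\RCD(-(N-1),N)$ space. For $v\in W^{1,2}(B_1(p))$ and $0<r\le1$, set
\[
E_v(r)=\fint_{B_r(p)}|\nabla v|^2,\qquad D_v(r)=\fint_{B_r(p)}\bigl||\nabla v|^2-E_v(r)\bigr|.
\]
Both are continuous in $r$.

\begin{lem}\label{lem-slow}
There is $A=A(N)\ge1$ with the following property. Suppose $A\epsilon\le1$, $E_v(1)>0$, and $D_v\le\epsilon E_v$ on $I_s$. Then $E_v>0$ on $I_s$, and
\begin{equation}\label{slow}
E_v(t)\le\bigl(2\max\{t/r,r/t\}\bigr)^{A\epsilon}E_v(r)\qquad(r,t\in I_s).
\end{equation}
\end{lem}

\begin{proof}
For $r\in I_s$ and $r/2\le t\le r$, volume doubling gives $|E_v(t)-E_v(r)|\le CD_v(r)\le C\epsilon E_v(r)$. With $A=2C$, this puts $E_v(t)$ between $2^{-A\epsilon}E_v(r)$ and $2^{A\epsilon}E_v(r)$. Any two radii $r,t\in I_s$ are joined by at most $1+|\log_2(r/t)|$ such steps.
\end{proof}

All three theorems rest on the following proposition. A single blow-up need not lead to a contradiction: a cone of angle slightly less than $2\pi$ carries non-affine harmonic functions of almost linear growth. So we blow up at many thresholds and compare the limits.

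\begin{prop}\label{prop-main}
For all $N$, $\epsilon>0$ and $\Phi$ there is $\delta>0$ with the following property. Let $X$ be an $\RCD(-(N-1),N)$ space and $1\le k\le N$. Let $p\in X$ satisfy the $(\Phi;k,\delta)$-generalized Reifenberg condition on $I_s$, and let $v\in W^{1,2}(B_1(p))$. If
\begin{equation}\label{hyp}
\theta_{p,k}(c)\le\delta,\qquad|\Delta v|\le1,\qquad\fint_{B_1(p)}\bigl||\nabla v|^2-1\bigr|\le\delta,
\end{equation}
then $D_v<\epsilon E_v$ on $I_s$.
\end{prop}

\begin{proof}
We may assume $A\epsilon\le1$. Suppose that $(X_i,p_i,s_i,v_i)$ are counterexamples with $\delta_i\to0$ and a common $k$. For $l=1,2,\dots$ put $\epsilon_l=\epsilon/l$ and
\[
r_{i,l}=\max\{r\in I_{s_i}:D_{v_i}(r)\ge\epsilon_lE_{v_i}(r)\}.
\]
Then $s_i\le r_{i,1}\le r_{i,2}\le\cdots$. By \eqref{hyp} and volume comparison, $D_{v_i}\to0$ and $E_{v_i}\to1$ uniformly on compact subsets of $(0,1]$. Hence $r_{i,l}\to0$ for each fixed $l$. For large $i$ we have $D_{v_i}\le\epsilon_lE_{v_i}$ on $[r_{i,l},1]$, with equality at $r_{i,l}$.

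Pass to a diagonal subsequence such that, for every $l$, the rescaled spaces $(r_{i,l}^{-1}X_i,p_i)$ converge to an $\RCD(0,N)$ space $(X^l,p^l)$. For $L\ge1$ and large $i$, \eqref{reif} with $r=c$ gives $\theta_{p_i,k}(Lr_{i,l})\le\Phi(\delta_i)$. So $\rk X^l\ge k$ by \eqref{rank}.

\emph{Step 1: Proposition \ref{prop-extra} applies to $X^l$ with $\alpha=A\epsilon_l$.}
Fix $l$ and write $r_i=r_{i,l}$. On $r_i^{-1}X_i$ consider
\[
w_i=\frac{v_i-\bar v_i}{r_i\sqrt{E_{v_i}(r_i)}},
\]
where $\bar v_i$ is the mean of $v_i$ on $B_{r_i}(p_i)$. By \eqref{slow}, $E_{v_i}(r_i)\ge r_i/4$ for large $i$. Using \eqref{slow} again, in the rescaled metric we have
\[
|\Delta w_i|\le2\sqrt{r_i},\qquad E_{w_i}(1)=1,\qquad D_{w_i}(1)=\epsilon_l,\qquad E_{w_i}(R)\le(2R)^{A\epsilon_l}
\]
for $1\le R\le1/r_i$. The Poincar\'e inequality bounds $w_i$ in $W^{1,2}$ on every fixed ball. By Theorem \ref{thm-conv}(1), a subsequence converges to a harmonic function $w$ on $X^l$ with $E_w(R)\le(2R)^{A\epsilon_l}$ for $R\ge1$ and with $D_w(1)=\epsilon_l$. The last equality shows that $|\nabla w|$ is not constant.

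\emph{Step 2: a limit of least rank splits once more.}
Choose $l_0$ such that $m=\rk X^{l_0}$ is the smallest of the ranks of the $X^l$. Recall that $\theta_{p,j}$ is non-decreasing in $j$. So by Step 1 there are numbers $\eta_l\to0$ with
\[
\liminf_{R\to\infty}\theta_{p^l,m+1}(R)<\eta_l\qquad\text{for every }l.
\]
Fix $L\ge1$ and $l\ge l_0$, and choose $R\ge L$ with $\theta_{p^l,m+1}(R)<\eta_l$. For large $i$,
\[
\max\{\delta_i,\theta_{p_i,m+1}(Rr_{i,l})\}<\eta_l
\qquad\text{and}\qquad s_i\le Lr_{i,l_0}\le Rr_{i,l}\le1.
\]
Since $m+1\ge k$, condition \eqref{reif} gives $\theta_{p_i,m+1}(Lr_{i,l_0})\le\Phi(\eta_l)$. Letting $i\to\infty$ and then $l\to\infty$, we obtain $\theta_{p^{l_0},m+1}(L)=0$. As $L\ge1$ was arbitrary, \eqref{rank} gives $\rk X^{l_0}\ge m+1$, a contradiction.
\end{proof}

\begin{cor}\label{cor-crit}
There is $\delta_1=\delta_1(n,\Phi)\in(0,1)$ with the following property. Let $M^n$ have $\Ric\ge-(n-1)$, and let $p\in M$ satisfy the $(\Phi;k,\delta_1)$-generalized Reifenberg condition, where $1\le k\le n$. If $v$ is smooth and \eqref{hyp} holds with $\delta=\delta_1$, then $\nabla v(p)\ne0$.
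\end{cor}

\begin{proof}
Apply Proposition \ref{prop-main} with $\epsilon=1/A$ and $s=0$. By \eqref{slow}, $E_v(r)\ge\frac r2E_v(1)$ for all $r\in(0,1]$. If $\nabla v(p)=0$, then $E_v(r)=O(r^2)$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm-trans}}\label{sec-pf-trans}

Fix $\sigma>0$ small in terms of $N$ and $\epsilon$. Theorem \ref{thm-almost} gives $\theta_{p,k}(c)\le\Psi(\delta|N)$, and $\fint_{B_1}\bigl||\nabla(\xi\cdot u)|^2-1\bigr|\le k\delta$ for unit $\xi$. So for small $\delta$, Proposition \ref{prop-main} and homogeneity give
\[
D_v<\sigma E_v\ \text{ on }I_s\qquad\text{for every }v=\xi\cdot u\text{ with }\xi\ne0.
\]
In particular, the Gram matrix $Q_r=\bigl(\fint_{B_r}\langle\nabla u^a,\nabla u^b\rangle\bigr)_{a,b}$ is positive definite for $r\in I_s$. The Gram--Schmidt process gives a lower triangular $T_r$ with positive diagonal such that
\begin{equation}\label{gram}
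T_rQ_rT_r^{\top}=\Id.
\end{equation}

Let $\xi$ be a unit vector and $v=\xi\cdot T_ru$. Then $E_v(r)=1$ and $E_v(t)=|(T_rT_t^{-1})^{\top}\xi|^2$. Hence \eqref{slow}, with $\sigma$ in place of $\epsilon$, gives \eqref{matrix}.

If $r\le1/2$, then \eqref{slow} also gives $|E_v(2r)-1|\le C\sigma$. Therefore
\[
\fint_{B_{2r}}\bigl||\nabla v|^2-1\bigr|\le D_v(2r)+|E_v(2r)-1|\le C\sigma,
\]
and $T_ru$ is $(C\sigma,k)$-splitting on $B_r$ by Lemma \ref{lem-upgrade}. If $r>1/2$, then $u$ is $(C\delta,k)$-splitting on $B_r$ by volume comparison. So $Q_r$ and $T_r$ are within $C\delta$ of $\Id$, and $T_ru$ is $(C\delta,k)$-splitting as well. \qed

\subsection{Proof of Theorem \ref{thm-nondeg}}\label{sec-pf-nondeg}

For each $z\in B_1(p)$, the map $u$ is $(C\delta,k)$-splitting on $B_1(z)$. By Theorem \ref{thm-almost}, Corollary \ref{cor-crit} applies at $z$ to $\xi\cdot u$ for every unit $\xi$. Thus $du_z$ is surjective.

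To prove \eqref{holder}, we may assume $\epsilon<1$. Put
\[
a=u(y),\qquad t=|u(x)-a|,\qquad\ell=d(x,u^{-1}(a))<1.
\]
A shortest geodesic from $x$ to $u^{-1}(a)$ lies in $B_{3/2}(p)$, where $\|du\|\le1+C\delta$ by Lemma \ref{lem-upgrade}. Hence $t\le(1+\epsilon)\ell$.

For the other inequality we solve $u=a$ by successive approximation. Let $T_{z,r}$ be the matrices \eqref{gram} with center $z\in B_1(p)$. For small $\delta$ they satisfy Theorem \ref{thm-trans} with an error $\sigma\le\epsilon/2$, which we also take small in terms of $n$. Call $(z,r)$ \emph{admissible} if
\[
0<r\le1,\qquad B_r(z)\subset B_1(p),\qquad|T_{z,r}(u(z)-a)|\le r/8.
\]
For such a pair, Theorem \ref{thm-almost} applied to $T_{z,r}u$ gives $z'\in B_{r/4}(z)$ with $|T_{z,r}(u(z')-a)|\le\Psi(\sigma|n)r$. The Gram matrix of $T_{z,r}u$ on $B_{r/2}(z')\subset B_r(z)$ is within $C\sigma$ of $\Id$, so $\|T_{z',r/2}T_{z,r}^{-1}\|\le2$. Hence $(z',r/2)$ is admissible.

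Iterating, we get points that converge to some $z_\infty$ with $d(z,z_\infty)\le r$. By \eqref{gram} and the gradient bound, all the matrices $T_{z,r}^{-1}$ have norm at most $C$. So $u(z_\infty)=a$.

By \eqref{matrix}, $\|T_{z,r}\|\le2r^{-\epsilon/2}$. Thus $(z,r)$ is admissible whenever $z\in B_{3/4}(p)$, $r\le1/4$ and $16|u(z)-a|\le r^{1+\epsilon/2}$. Taking $r=|u(z)-a|^{1/(1+\epsilon)}$, we find $t_0=t_0(\epsilon)>0$ such that
\begin{equation}\label{near}
d(z,u^{-1}(a))^{1+\epsilon}\le|u(z)-a|\qquad\text{if }z\in B_{3/4}(p)\text{ and }|u(z)-a|\le t_0.
\end{equation}

If $t\le t_0$, take $z=x$ in \eqref{near}. If $t>t_0$, use the approximation $(u-u(p),\pi)$ on $B_{3/4}(p)$ given by Theorem \ref{thm-almost}. The point $(a-u(p),\pi(x))$ is within $1/\sqrt2+\Psi(\delta|n)<3/4$ of the center. So there is $z\in B_{3/4}(p)$ with $|u(z)-a|\le\Psi(\delta|n)$ and $d(x,z)\le t+\Psi(\delta|n)$. By \eqref{near}, $\ell\le t+\Psi(\delta|n,\epsilon)\le(1+\epsilon)t$ for small $\delta$. Since $\ell<1$, this gives $(1-\epsilon)\ell^{1+\epsilon}\le t$. \qed

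\section{The smooth fibration theorem}\label{sec-fib}

Fix a smooth non-increasing function $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. We use the same letter for the function $z\mapsto\chi(|z|)$ on $\R^k$. Let $\gamma(z)=(4\pi)^{-k/2}e^{-|z|^2/4}$ and $G=\gamma*\chi$.

\begin{lem}\label{lem-model}
We have $G(0)>G(b)>0$ for $b\ne0$, and $\nabla^2G(0)=-\kappa\,\Id$ with $\kappa=\kappa(k)>0$.
\end{lem}

\begin{proof}
Both $\gamma$ and $\chi$ are non-increasing in $|z|$, and $\gamma$ strictly so. Hence for $b\ne0$,
\[
G(0)-G(b)=\frac12\int\bigl(\gamma(z)-\gamma(z-b)\bigr)\bigl(\chi(z)-\chi(z-b)\bigr)\,dz>0.
\]
Since $G$ is radial, $\nabla^2G(0)$ is a multiple of $\Id$. Its trace is $-\int\langle\nabla\gamma,\nabla\chi\rangle<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fib}]
Let $(M_i,Y_i)$ satisfy the hypotheses with $\delta_i\to0$. It suffices to construct the maps along a subsequence, with a Lipschitz bound depending only on $n$.

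Multiply all distances by $\delta_i^{-1/2}$. Then $\Ric_{M_i}\ge-(n-1)\delta_i$, $|\sec_{Y_i}|\le\delta_i$ and $\inj_{Y_i}\to\infty$. The manifolds $Y_i$ are compact, and there are Borel Gromov--Hausdorff approximations $h_i:M_i\to Y_i$ with errors tending to $0$. By volume comparison, no pointed limit of the $M_i$ contains an isometric copy of $\R^{n+1}$. So we may assume that $k=\dim Y_i$ is fixed and at most $n$.

Let $H_i$ be the heat kernel of $M_i$ at time $1$, and define a smooth function on $M_i\times Y_i$ by
\begin{equation}\label{def-F}
F_i(x,y)=\int_{M_i}H_i(x,z)\,\chi\bigl(d(h_i(z),y)\bigr)\,dz.
\end{equation}

\emph{Step 1: the limit of $F_i$.}
Let $x_i\in M_i$ and $y_i\in Y_i$, and suppose first that $d(h_i(x_i),y_i)$ is bounded. Identify $T_{y_i}Y_i$ isometrically with $\R^k$, put $\psi_i=\exp_{y_i}^{-1}\circ h_i$ where this is defined, and pass to a subsequence with $\psi_i(x_i)\to b$. By Rauch comparison, the $\psi_i$ are approximations realizing a convergence $(M_i,x_i)\to(\R^k,b)$. By Theorem \ref{thm-gigli}, the limit measure is a multiple of Lebesgue measure. So Theorem \ref{thm-conv}(2) shows that, for $\varphi\in C_c(\R^k)$,
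\begin{equation}\label{heat-limit}
P_1(\varphi\circ\psi_i)\to\gamma*\varphi\quad\text{locally uniformly,}
\end{equation}
where $\varphi\circ\psi_i$ is extended by zero.

At $y=y_i$, the function $y\mapsto\chi(d(h_i(z),y))$ has value $\chi(\psi_i(z))$ and gradient $-\nabla\chi(\psi_i(z))$. By Hessian comparison, its Hessian there is $\nabla^2\chi(\psi_i(z))+O(\delta_i)$. Hence \eqref{heat-limit} gives
\begin{gather}
F_i(x_i,y_i)\to G(b),\qquad\Hess_yF_i(x_i,y_i)\to\nabla^2G(b),\label{F-limit}\\
V_i:=\nabla_yF_i(\,\cdot\,,y_i)=-P_1\bigl((\nabla\chi)\circ\psi_i\bigr)\to-\nabla G\quad\text{locally uniformly.}\label{V-limit}
\end{gather}
By Lemma \ref{lem-heat}, for any choice of $y_i$ the map $V_i:M_i\to\R^k$ satisfies
\begin{equation}\label{V-bound}
|V_i|+|dV_i|+|\Delta V_i|\le C(n).
\end{equation}

If instead $d(h_i(x_i),y_i)\to\infty$, then $F_i(x_i,y_i)\to0$. To see this, apply \eqref{heat-limit} with $h_i(x_i)$ in place of $y_i$. Since $\int\gamma=1$, the probability measures $H_i(x_i,z)\,dz$ lose no mass at infinity. But the support of the integrand in \eqref{def-F} leaves every ball of fixed radius about $x_i$.

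\emph{Step 2: the map.}
Fix $a\in(0,1)$ such that $\nabla^2G<-\frac\kappa2\Id$ on $\overline{B_a(0)}$. We claim:
\begin{enumerate}
\item[(i)] every maximum point of $F_i(x,\cdot)$ is within $o(1)$ of $h_i(x)$, uniformly in $x$;
\item[(ii)] for large $i$, $\Hess_yF_i(x,y)\le-\frac\kappa2\Id$ whenever $d(h_i(x),y)\le a$.
\end{enumerate}
For (i), take any $x_i$ and let $y_i$ maximize $F_i(x_i,\cdot)$. Then $F_i(x_i,y_i)\ge F_i(x_i,h_i(x_i))\to G(0)$. By Step 1 and Lemma \ref{lem-model}, $d(h_i(x_i),y_i)$ is bounded and every subsequential limit $b$ is $0$. For (ii), a sequence of violations would contradict \eqref{F-limit}, since it would have $|b|\le a$.

For large $i$, a shortest geodesic between two maximum points of $F_i(x,\cdot)$ lies in $B_a(h_i(x))$ by (i), and $F_i(x,\cdot)$ is strictly concave along it by (ii). So the maximum point is unique; call it $f_i(x)$. By (i), $f_i$ is a Gromov--Hausdorff approximation with error tending to $0$.

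Uniqueness and compactness make $f_i$ continuous. By (ii) and the implicit function theorem applied to $\nabla_yF_i=0$, it is smooth. If $y_i=f_i(x_i)$, then
\begin{equation}\label{df}
df_i(x_i)=-\bigl(\Hess_yF_i(x_i,y_i)\bigr)^{-1}\circ dV_i(x_i).
\end{equation}
By (ii) and \eqref{V-bound}, $f_i$ is $C(n)$-Lipschitz.

\emph{Step 3: $f_i$ is a submersion for large $i$.}
Otherwise, along a subsequence, $f_i$ has a critical point $x_i$. Apply Step 1 with $y_i=f_i(x_i)$, so that $b=0$. By \eqref{df}, there are unit vectors $\xi_i\in\R^k$ such that the function $v_i=\kappa^{-1}\xi_i\cdot V_i$ has $\nabla v_i(x_i)=0$. We may assume $\xi_i\to\xi$. By \eqref{V-limit}, $v_i$ converges to the smooth function $v=-\kappa^{-1}\partial_\xi G$, and $\nabla v(0)=\xi$.

Let $\delta_1$ be the constant of Corollary \ref{cor-crit}. Using \eqref{V-bound}, fix $\rho\in(0,1)$ so small that
\[
\rho\,|\Delta v_i|\le1\ \text{ for all }i,\qquad\fint_{B_\rho(0)}\bigl||\nabla v|^2-1\bigr|<\delta_1.
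\]
By \eqref{V-bound} and Theorem \ref{thm-conv}(1), the second inequality also holds for $v_i$ on $B_\rho(x_i)$ when $i$ is large. Moreover $\theta_{x_i,k}(c\rho)\to0$, because $(M_i,x_i)\to(\R^k,0)$. Thus Corollary \ref{cor-crit} applies to $v_i/\rho$ on $\rho^{-1}M_i$ and gives $\nabla v_i(x_i)\ne0$, a contradiction.

Since $M_i$ is compact and $Y_i$ is connected, the submersion $f_i$ is onto, and it is a smooth fiber bundle by Ehresmann's theorem. Returning to the original metrics preserves the Lipschitz constant and decreases the Gromov--Hausdorff error.
\end{proof}

\end{document}
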